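\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{structure}{Structure of the paper}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\so}{{\mathscr O}}
\newcommand{\sx}{{\mathscr X}}
\newcommand{\su}{{\mathscr U}}
\newcommand{\sm}{{\mathscr M}}
\newcommand{\sk}{{\mathscr K}}
\newcommand{\scc}{{\mathscr C}}
\newcommand{\sd}{{\mathscr D}}
\newcommand{\sg}{{\mathscr G}}
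\newcommand{\rg}{{\mathrm R}\Gamma}
\newcommand{\crr}{{\mathrm{cr}}}
\newcommand{\st}{{\mathrm{st}}}
\newcommand{\dr}{{\mathrm{dR}}}
\newcommand{\hk}{{\mathrm{HK}}}
\newcommand{\synt}{{\mathrm{syn}}}
\newcommand{\proeet}{{\text{\rm pro\'et}}}
\newcommand{\Ainf}{\A_{\mathrm{inf}}}
\newcommand{\wot}{\mathbin{\widehat{\otimes}}}
\newcommand{\wR}{\widetilde{R}}
\newcommand{\res}{{\mathrm{res}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Rlim}{Rlim}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[A short proof of the basic comparison theorem]
{A short proof of the basic comparison theorem for $p$-adic analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Nizio{\l} computed the $p$-adic pro-\'etale cohomology of a smooth rigid analytic variety over $C$, in a stable range, from its Hyodo-Kato and $\B^+_{\dr}$-cohomologies. We give a short proof of their theorem, which includes proofs of its two main ingredients: the Hyodo-Kato isomorphism and the rational form of Tsuji's theorem. The first comes from the fact that Frobenius complexes over $\A_{\crr}$ are determined, up to isogeny, by their reduction modulo a small power of $[p^\flat]$. The second comes from a norm inequality for polar parts on one annulus.
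\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and a complete discretely valued extension $K$ of $\Q_p$ with perfect residue field. We write $C$ for the completion of an algebraic closure $\overline K$, $k$ for the residue field of $C$, and $\sg_K=\Gal(\overline K/K)$. Put $W=W(k)$, $\breve F=W[\frac1p]$, and let $F^{\rm nr}\subset\breve F$ be the maximal absolutely unramified subfield of $\overline K$.

The basic comparison theorem of Colmez and Nizio{\l} \cite[Th.\,1.1]{CN3} expresses pro-\'etale cohomology in terms of differential forms, with no assumption of properness or on the reduction. Its proof rests on two substantial results. One is Tsuji's computation of $p$-adic nearby cycles \cite{Ts}, reproved by means of $(\varphi,\Gamma)$-modules in \cite{CN1}, \cite{Gil}. The other is the theorem of Hyodo and Kato \cite{HK}, which is made functorial in \cite{CN3} following Beilinson \cite{Bei}.

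Other routes have been found since. Bosco \cite{Bos}, continuing work of Le Bras \cite{LB}, replaces Tsuji's theorem by the d\'ecalage functor and the methods of \cite{BMS}, \cite{CK}; he builds on the Hyodo-Kato theory of \cite{CN3}. Hauck \cite{Hau} treats partially proper spaces using analytic stacks. Both obtain a formula in which the ring $B_{\log}$ of Fargues-Fontaine takes the place of $\B^+_{\st}$. In this paper we prove the theorem in its original form by a direct argument with de Rham complexes.

\subsection{Main results}
\begin{theorem}[Basic comparison theorem, Colmez-Nizio{\l}]\label{basic}
For every smooth rigid analytic variety $X$ over $C$ and every $r\geq 0$ there is a natural strict quasi-isomorphism
$$
\tau_{\leq r}\rg_{\proeet}(X,\Q_p(r))\simeq\tau_{\leq r}
\big[[\rg_{\hk}(X)\wot_{F^{\rm nr}}\B^+_{\st}]^{N=0,\varphi=p^r}
\xrightarrow{\iota_{\hk}}\rg_{\dr}(X/\B^+_{\dr})/F^r\big].
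$$
\end{theorem}

The cohomologies are those of \cite{CN3}; their definitions are recalled in Sections~\ref{models} and~\ref{monodromy}. The maps will be constructed here. Theorem~\ref{basic} is obtained by combining (1) and (3) of the following statement.

\begin{theorem}\label{main}
Let $X$ and $r$ be as above.
\begin{enumerate}
\item There is a natural period morphism
$$\alpha_r:\rg_{\synt}(X,\Q_p(r))\to\rg_{\proeet}(X,\Q_p(r))$$
whose cone is strictly exact in degrees $\leq r$.
\item There are natural compatible strict quasi-isomorphisms
\begin{align*}
\iota_{\hk}&:\rg_{\hk}(X)\wot_{F^{\rm nr}}\B^+_{\dr}\xrightarrow{\sim}\rg_{\dr}(X/\B^+_{\dr}),\\
\iota_{\hk}&:\rg_{\hk}(X)\wot_{F^{\rm nr}}C\xrightarrow{\sim}\rg_{\dr}(X).
\end{align*}
\item There is a natural distinguished triangle
$$
\rg_{\synt}(X,\Q_p(r))\to[\rg_{\hk}(X)\wot_{F^{\rm nr}}\B^+_{\st}]^{N=0,\varphi=p^r}
\xrightarrow{\iota_{\hk}}\rg_{\dr}(X/\B^+_{\dr})/F^r .
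$$
\end{enumerate}
If $X$ is defined over $K$, all these maps are $\sg_K$-equivariant.
\end{theorem}

The paper \cite{CN3} also contains versions for dagger varieties and a lift to Vector Spaces. We do not discuss these complements.

\subsection{Proof of Theorems~\ref{basic} and~\ref{main}}
The work takes place on a small affine semistable formal scheme $\sx$ over $\so_C$. Every map is defined without coordinates, and coordinates serve only to compute cones. So nothing has to be glued by hand. Let $\varpi=[p^\flat]$.

(i) \emph{The Hyodo-Kato isomorphism.} For small $\delta>0$, the log scheme $\sx\otimes\so_C/p^\delta$ is a base change of the special fiber. Hence crystalline and Hyodo-Kato cohomologies agree over the quotient $\Ainf/\varpi^\delta$ of $\A_{\crr}$. On the kernel of this quotient, $\varphi^m$ is divisible by a power of $p$ whose exponent grows exponentially in $m$. It follows that the reduction is fully faithful on complexes whose Frobenius is an isogeny (Lemma~\ref{rigid}). This one statement gives the existence of the Hyodo-Kato map, its invertibility, and its functoriality at the level of $\infty$-categories.

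(ii) \emph{The period isomorphism.} The period morphism evaluates a crystalline class on perfectoid spaces over $\sx_C$. In coordinates it is the composition of two maps. The first extends scalars from $\B^+_{\crr}$ to the functions on an annulus. Its cone is controlled by the fact that the left inverse $\psi$ of Frobenius strictly decreases the norm of a nonzero polar part (Lemma~\ref{polar}). The second goes from a de Rham complex to a Koszul complex. Its cone is supported at the two zeros of $t$ on the annulus. Frobenius cancels the contribution of one zero, and the other contributes only in degrees $>r$.

\begin{remark}
Most of the ingredients have a history. The contraction in (i) is Dwork's trick, as used by Berthelot-Ogus \cite{BO} and Hyodo-Kato \cite{HK}; phrasing it as the vanishing of an $\RHom$ is due to Beilinson \cite{Bei} (see also \cite[Sec.\,2.1]{CN3}). Constancy modulo $p^\delta$ is used in \cite[Prop.\,13.21]{BMS} and \cite[Sec.\,8.2]{KY}. Lemma~\ref{rigid} is a derived analog of the full faithfulness of reduction from $B^+$ to $\overline B$ in \cite[Sec.\,11.1]{FF}, and our treatment of monodromy uses Kato's description of $\B^+_{\st}$ \cite{Ka2}. Different constructions of Hyodo-Kato isomorphisms can be found in \cite{BGV}, \cite{BS}. The plan of (ii), with an annulus, the operator $\psi$, a Lazard map and a Poincar\'e lemma, is that of \cite{CN1}, \cite{Gil}. The splitting of the perfectoid cover is that of \cite{BMS}, \cite{CK}, and localization at the zeros of $t$ appears in \cite{LB}, \cite{Bos}.

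Our contribution is the use of $\Ainf/\varpi^\delta$ to obtain the functorial Hyodo-Kato isomorphism in one step, and the two short arguments (Propositions~\ref{annulus} and~\ref{zeros}) that replace the integral estimates of \cite{CN1}, \cite{Gil}. As a result we need no de Rham-Witt complexes, Frobenius-twisted descent data, d\'ecalage, systems of all possible coordinates, or condensed mathematics, and $p=2$ is not a special case. We take for granted the basic properties of period rings and sheaves, the de Rham description of log crystalline cohomology, and the local semistable reduction theorem that is needed to define the terms of Theorem~\ref{basic}. These are stated in Section~\ref{prelim}. No result of \cite{CN3} is used in the proof.
\end{remark}

\begin{structure}
Section~\ref{prelim} collects the standard facts and proves one lemma in coordinates. Section~\ref{hksec} constructs the Hyodo-Kato isomorphism for a small model, and Section~\ref{persec} treats its period morphism. These two sections are independent of each other. Section~\ref{globsec} passes from models to varieties.
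\end{structure}

\subsubsection*{Notation and conventions}
Derived categories are $\infty$-categories. We write $[A\to B]$ for a fiber and $[A]^{f=0}$ for the fiber of an operator $f$. For commuting endomorphisms $f=(f_1,\dots,f_d)$ of a module $A$, the Koszul complex $\Kos(A;f)$ sits in degrees $0,\dots,d$.

As in \cite{CN3}, $\sd(C_{\Q_p})$ is the derived category of locally convex $\Q_p$-vector spaces, with its left $t$-structure, and a strict quasi-isomorphism is an isomorphism in this category. A bounded below derived $p$-complete complex $A$ can be represented by a complex of torsion free $p$-complete modules. Inverting $p$ gives a complex of Banach spaces $A_{\Q}\in\sd(C_{\Q_p})$. By the open mapping theorem, a complex of Banach spaces that is exact in degrees $\leq r$ is strictly exact in these degrees; we then say that it \emph{lies in degrees $>r$}. For such complexes we may therefore ignore topologies.

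\section{Preliminaries}\label{prelim}
We fix notation and list the results that we quote. The only computation in this section is Lemma~\ref{toric}.

\subsection{Period rings}\label{rings}
Normalize the valuations of $C$ and $C^\flat$ by $v(p)=1$. Choose compatible rational powers of an element $p^\flat\in\so_C^\flat$ with $(p^\flat)^\sharp=p$. They define $p^q\in\so_C$ and $\varpi^q=[(p^\flat)^q]\in\Ainf$ for $q\in\Q_{\geq0}$. Let $\varepsilon=(1,\zeta_p,\dots)\in\so_C^\flat$ and
$$
\mu=[\varepsilon]-1,\quad \mu'=\varphi^{-1}(\mu),\quad t=\log[\varepsilon],\quad \xi=p-\varpi,\quad \xi'=\varphi^{-1}(\xi).
$$
Both $\xi$ and $\mu/\mu'$ generate the kernel of $\theta:\Ainf\to\so_C$.

(i) \emph{Fontaine's rings} \cite{Fo}. The ring $\A_{\crr}$ is the $p$-adic completion of $\Ainf[\varpi^j/j!:j\geq1]$. We have $\B^+_{\crr}/F^j=\B^+_{\dr}/F^j$. Also $t^{p-1}\in pF^1\A_{\crr}$, so that $t^n/n!\to0$ in $\A_{\crr}$. For any nonzero $g\in\so_C^\flat$ with $v(g)>0$, $\B^+_{\st}$ is the polynomial ring $\B^+_{\crr}[\log[g]]$, with $\varphi(\log[g])=p\log[g]$ and $N(\log[g])=-v(g)$. The map $\iota:\B^+_{\st}\to\B^+_{\dr}$ sends $\log\varpi$ to $\log(\varpi/p)$.

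(ii) \emph{Annuli.} For an affinoid perfectoid space $S$ over $C$ and rational numbers $0<a\leq b$, let
$$\bB_{[a,b]}(S)=\bA_{\rm inf}(S)\big[\varpi^{1/a}/p,\;p/\varpi^{1/b}\big]^{\wedge}_p[\tfrac1p],\qquad \B_{[a,b]}=\bB_{[a,b]}(\Spa C).$$
This is a uniform Banach algebra, and $\varphi$ identifies it with $\bB_{[a/p,b/p]}(S)$. Throughout the paper
$$I=[1,p],\qquad J=[1,1],\qquad J'=[p,p].$$
There are two maps $\bB_I\to\bB_J$: the restriction, and $\varphi:\bB_I\to\bB_{J'}\xrightarrow{\sim}\bB_J$. We use the following facts.
\begin{enumerate}
\item[(B1)] If $1\in[a,b]$, then $\xi$ is a nonzero divisor of $\bB_{[a,b]}(S)$, with quotient $\so(S)$. The functor $\bB_{[a,b]}$ is a v-sheaf with no higher cohomology on affinoid perfectoids \cite[Prop.\,II.1.4, Prop.\,II.2.1 and its proof]{FS}.
\item[(B2)] The sequence of v-sheaves $0\to\Q_p\to\bB_I\xrightarrow{\varphi-1}\bB_J\to0$ is exact \cite[Prop.\,II.2.5]{FS}, \cite{KL}.
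\item[(B3)] For $s>0$, the formula $w_s(\sum[x_n]p^n)=\min_n(s\,v(x_n)+n)$ defines a valuation on $\B^b=\Ainf[\frac1p,\frac1\varpi]$, continuous in $s$, and $\B_{[a,b]}$ is the completion of $\B^b$ for $\min(w_a,w_b)$. We have $\B_I/\xi^j=\B^+_{\dr}/F^j$, and $t$ is $\xi\xi'$ times a unit of $\B_I$ \cite[Ch.\,1, 2, 6]{FF}.
\end{enumerate}

Note that $\xi-\xi'$ is a unit of $\B_I$, that $\xi'$ is a unit of $\B_J$, and that $\xi$ is a unit of $\B_{J'}$. By (B1) and the Chinese remainder theorem, $t$ is a nonzero divisor in the three rings below, and
\begin{equation}\label{crt}
\bB_I(S)/t^j\xrightarrow{\sim}\bB_J(S)/t^j\times\bB_{J'}(S)/t^j,\qquad j\geq0.
\end{equation}
Write $\mu=[\varepsilon-1]+py$. Then $y$ maps to $0$ in $W$ and $v(\varepsilon-1)=\frac p{p-1}$, so $w_s(\mu)>1$ for $s\geq1$. The series $t=\log(1+\mu)$ now gives
\begin{equation}\label{tmu}
t/\mu\in\B_I^\times,\qquad w_s(t)>1\ \text{ for } s\in I,\qquad \mu'\in\B_J^\times ,
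\end{equation}
where the last assertion holds because $t/\xi$ is a unit of $\B_J$.

\subsection{Semistable models and their cohomology}\label{models}
We call $\sx=\Spf R$ \emph{small} if it has an \'etale map to the formal spectrum of
$$R^\square=\so_C\{T_0,\dots,T_a,T_{a+1}^{\pm1},\dots,T_d^{\pm1}\}/(T_0\cdots T_a-p^q),\qquad q\in\Q_{>0},$$
such that the subschemes $T_i=0$, $0\leq i\leq a$, of the special fiber $\sx_k$ are irreducible and have a common point. Small opens form a basis of any semistable formal scheme. We give $\sx$ its canonical log structure, which has the chart $P=\N^{a+1}\oplus_{\N}\Q_{\geq0}$ generated by the $T_i$, $i\leq a$, and the powers of $p$ \cite[Sec.\,1.6]{CK}. Up to a unit, a global section of this log structure is determined by its valuations along the components of $\sx_k$, hence by its stalk at a common point. Thus $R\cap R[\frac1p]^\times=P\cdot R^\times$, and this monoid is a chart that is functorial in $\sx$.

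For $0<\delta\leq\min(q,1)$ we have $R^\square/p^\delta=R^\square_k\otimes_k\so_C/p^\delta$. \'Etale algebras lift uniquely along nil ideals, so
\begin{equation}\label{constant}
R/p^\delta\simeq R_k\otimes_k\so_C/p^\delta .
\end{equation}

All $\Ainf$-algebras that serve as bases receive the log structure induced by the Teichm\"uller map $\so_C^\flat\setminus\{0\}\to\Ainf$. For $W$ we denote the result by $W^0$. We need the following properties of log crystalline cohomology \cite[Sec.\,5, 6]{Ka1}, \cite[Sec.\,1]{Bei}.
\begin{enumerate}
\item[(C)] For an affine log formal scheme $Y$ over a $p$-adic log PD-base $B$, the filtered derived $p$-complete complex $\rg_{\crr}(Y/B)$ is functorial in the pair $(Y,B)$. Without its filtration it depends only on $Y$ modulo $p$, so a Frobenius lift on $B$ gives it a Frobenius. If $Y$ is embedded in a log smooth formal scheme over $B$, it is computed, naturally in the embedding, by the filtered de Rham complex of the completed log PD-envelope.
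\end{enumerate}
Here a base change of a fine log smooth map counts as log smooth. In particular $\rg_{\crr}(Y/B)=B$ if $\Spf B$ is an exact PD-thickening of $Y$. If $Y$ has a flat log smooth lift, then $\rg_{\crr}(Y/B)$ is the de Rham complex of the lift, and it commutes with base change in $B$.

For small $\sx$ set
$$D=\rg_{\crr}(\sx/\A_{\crr}),\qquad M=\rg_{\crr}(\sx_k/W^0).$$
Let $\sm$ be the category of finite disjoint unions of small formal schemes. By the alteration theorems of Hartl and Temkin, the generic fiber functor makes $\sm$ a base, in the sense of Beilinson, of the \'etale site of smooth rigid analytic varieties over $C$ \cite[Prop.\,2.2, Prop.\,2.8]{CN2}. So the two sites have the same hypersheaves, and the value of a hypersheaf on $X$ is a limit of its values on small models. By definition,
$$\rg_{\hk}(X),\quad\rg_{\dr}(X/\B^+_{\dr}),\quad\rg_{\dr}(X/\B^+_{\dr})/F^r,\quad\rg_{\synt}(X,\Q_p(r))$$
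are the values on $X$ of the hypersheaves associated to
$$M_\Q,\qquad\Rlim_j D_\Q/F^j,\qquad D_\Q/F^r,\qquad[F^rD\xrightarrow{\varphi-p^r}D]_\Q .$$
In the same way $\rg_{\proeet}(X,\Q_p(r))$, with its topology, comes from the presheaf $\rg_{\proeet}(\sx_C,\Z_p(r))_\Q$. Tensor products with period rings are formed on models and then sheafified. On a model, the completed tensor product over $F^{\rm nr}$ of \cite{CN3} is, by base change, the completed tensor product of $M_\Q$ over $\breve F$. For $\B^+_{\st}$ one takes the colimit over the finite free $\B^+_{\crr}$-modules $\ker N^j$, and for $\B^+_{\dr}$ the limit over the Banach spaces $\B^+_{\dr}/F^j$.

\subsection{Coordinates}\label{coord}
Let $\wR^\square$ be the $(p,\varpi)$-adic completion of
$$\Ainf[T_0,\dots,T_a,T_{a+1}^{\pm1},\dots,T_d^{\pm1}]/(T_0\cdots T_a-\varpi^q),$$
and let $\wR$ be the complete \'etale $\wR^\square$-algebra that lifts $R$. By \eqref{constant} and flatness, $\wR$ is topologically free over $\Ainf$.

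Let $\partial_1,\dots,\partial_d$ be the derivations dual to ${\rm dlog}\,T_1,\dots,{\rm dlog}\,T_d$. For $m\in\Z^d$ there is a unique monomial $e_m$, not involving all of $T_0,\dots,T_a$, such that $\partial_je_m=m_je_m$ for all $j$. These monomials form a topological basis of $\wR^\square$. The formulas $\varphi(e_m)=e_{pm}$ and $\gamma_j(e_m)=[\varepsilon]^{m_j}e_m$ define a Frobenius lift and $\Ainf$-algebra automorphisms $\gamma_1,\dots,\gamma_d$. All these operators extend to $\wR$ by \'etaleness, with $\gamma_j\equiv1$ modulo $\mu$. They commute, except that $\partial_j\varphi=p\varphi\partial_j$. Put $\nabla_j=(\gamma_j-1)/\mu$.

\begin{lemma}\label{toric}
There is a decomposition of $\Ainf$-modules $\wR=\bigoplus_{\chi\in(\Z/p)^d}\wR^\chi$, stable under the $\partial_j$ and the $\gamma_j$, such that:
\begin{enumerate}
\item $\varphi$ is a bijection from $\wR$ onto $\wR^0$;
\item if $\chi_j\neq0$, then $\partial_j$ and $\nabla_j$ are bijective on $\wR^\chi$.
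\end{enumerate}
\end{lemma}
\begin{proof}
The map $\wR^\square\wot_{\varphi,\wR^\square}\wR\to\wR$, $y\otimes x\mapsto y\varphi(x)$, is an isomorphism, because modulo $(p,\varpi)$ it is the relative Frobenius of an \'etale map. Sorting the $e_m$ according to $m$ modulo $p$ gives the decomposition and (1). The summand $\wR^\chi$ is spanned by the $e_m\varphi(x)$ with $m\equiv\chi$. We have
\begin{align*}
\partial_j(e_m\varphi(x))&=m_je_m\varphi(x)+p\,e_m\varphi(\partial_jx),\\
\nabla_j(e_m\varphi(x))&=\tfrac{[\varepsilon]^{m_j}-1}{\mu}\,e_m\varphi(x)+\tfrac{\varphi(\mu)}{\mu}[\varepsilon]^{m_j}e_m\varphi(\nabla_jx).
\end{align*}
So on $\wR^\chi$ both operators are congruent to $\chi_j$ modulo $(p,\mu)$, which is an ideal of definition. This proves (2).
\end{proof}

For a $p$-complete $\Ainf$-module $\Lambda$, write $\wR_\Lambda$ for the $p$-completed tensor product $\wR\wot_{\Ainf}\Lambda$. For a Banach module, apply this to the unit ball and invert $p$. In all our examples $\varpi$ is nilpotent modulo $p$, so a basis of $\wR$ identifies $\wR_\Lambda$ with the families in $\Lambda$ that tend to $0$. In particular $\Lambda\mapsto\wR_\Lambda$ preserves short exact sequences of Banach modules. Put
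$$\Omega_\Lambda=\Kos(\wR_\Lambda;\partial),$$
and abbreviate the indices $\A_{\crr},\B_I,\dots$ to $\crr,I,\dots$. A Frobenius on $\Lambda$ gives the chain map $\Phi$ equal to $p^i\varphi$ in degree $i$. A filtration on $\Lambda$ gives the filtration for which $F^r\Omega_\Lambda$ has coefficients in $F^{r-i}\Lambda$ in degree $i$. On annuli we always use the $\xi$-adic filtration. By (C),
\begin{equation}\label{derham}
D\simeq\Omega_{\crr},\qquad M\simeq\Omega_W ,
\end{equation}
compatibly with Frobenius and, for $D$, with the filtration.

Let $\psi:\wR\to\wR$ be the projection to $\wR^0$ followed by $\varphi^{-1}$, and let $\Psi$ be the chain map equal to $p^{-i}\psi$ in degree $i$. By Lemma~\ref{toric}, the complexes $\Kos(\wR^\chi;\partial)$, $\chi\neq0$, are $\Ainf$-linearly contractible. Hence
\begin{equation}\label{isogeny}
\Psi\Phi=1,\qquad \Phi\Psi\ \text{is homotopic to}\ 1,\qquad p^d\Psi\ \text{is integral}.
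\end{equation}
By extension of scalars, the linearized Frobenius maps $\varphi^*D\to D$ and $\varphi^*M\to M$ have inverses up to $p^d$, and $\Phi:\Omega_{J'}\to\Omega_J$ is a homotopy equivalence.

\section{Hyodo-Kato rigidity}\label{hksec}
In this section $\sx$ is small. We construct a natural isomorphism between $D_\Q$ and $[M\wot\B^+_{\st}]^{N=0}$, and deduce the Hyodo-Kato isomorphisms from it.

\subsection{$\varphi$-modules}
For a rational $\delta\in(0,1]$ put $\A_\delta=\Ainf/\varpi^\delta$. This ring is $p$-complete and has no $p$-torsion, and it is a PD-thickening of $\A_\delta/p=\so_C/p^\delta$. Sending $\varpi^j/j!$ to $0$ for $j\geq1$ defines a surjection $\A_{\crr}\to\A_\delta$, compatible with Frobenius and divided powers. Its kernel $\mathfrak a_\delta$ is the closure of the $\Ainf$-span of $\varpi^\delta$ and the $\varpi^j/j!$, $j\geq 1$. In $\A_{\crr}$, the element $\varphi^m(\varpi^\delta)$ is divisible by $\lfloor p^m\delta\rfloor!$, and $\varphi^m(\varpi^j/j!)$ is divisible by $(p^mj)!/j!$. As $\A_\delta$ has no $p$-torsion, we get
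\begin{equation}\label{contract}
\varphi^m(\mathfrak a_\delta)\subset p^{\lfloor p^{m-1}\delta\rfloor}\mathfrak a_\delta,\qquad m\geq1 .
\end{equation}

Consider derived $p$-complete complexes $E$ of $\A_{\crr}$-modules with a map $\varphi_E:\varphi^*E\to E$. Let $\scc$ be the stable $\infty$-category of these pairs up to isogeny. Its mapping complexes are
$$\RHom_\scc(E,G)=\big[\RHom(E,G)\xrightarrow{\ f\mapsto f\varphi_E-\varphi_G\varphi^*(f)\ }\RHom(\varphi^*E,G)\big][\tfrac1p].$$
We call $E$ \emph{nondegenerate} if $\varphi_E$ is an isogeny. By \eqref{isogeny}, $D$ and $M\wot_W\A_{\crr}$ are nondegenerate.

\begin{lemma}\label{rigid}
Let $E,E'\in\scc$, with $E$ nondegenerate, and let $G=\mathfrak a_\delta\wot_{\A_{\crr}}E'$ be the fiber of $E'\to E'\wot_{\A_{\crr}}\A_\delta$. Then $\RHom_\scc(E,G)=0$.
\end{lemma}
\begin{proof}
Choose $h:E\to\varphi^*E$ inverse to $\varphi_E$ up to $p^c$. Composition with $h$ is an isogeny. So it suffices to show that $p^c-T$ is bijective on $H[\frac1p]$, where $H=H^i\RHom(E,G)$ and $T(f)=\varphi_G\,\varphi^*(f)\,h$. By \eqref{contract}, for large $m$ the $m$-th iterate of $\varphi_G$ is divisible by $p^{cm+1}$. Then $T^m=p^{cm+1}T'$ for an endomorphism $T'$ of $H$. Since $H$ is derived $p$-complete, $1-pT'$ is bijective. Hence $p^{cm}-T^m$ is bijective on $H[\frac1p]$, and so is its factor $p^c-T$.
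\end{proof}

\subsection{Monodromy}\label{monodromy}
We first recall the definition of $N$. If $nq\in\Z$, let $P_n=\N^{a+1}\oplus_\N\frac1n\N\subset P$. The monoid $P_n\cdot R^\times$ consists of the elements of $P\cdot R^\times$ whose valuations along the components of $\sx_k$ lie in $\frac1n\Z$, so it does not depend on coordinates. It defines a fine log structure on the special fiber; call the resulting log scheme $Z_n$. For $\sx=\Spf\so_C$ we get a log point $k^0_n$, with Teichm\"uller lift $W^0_n$. Let $\pi$ be a generator of the log structure of $k_n^0$, lifted to $W^0_n$. The log scheme $Z_n$ is log smooth over $k^0_n$, and $\sx_k$ is its base change. Thus $M=\rg_{\crr}(Z_n/W^0_n)$.

Suppose that a base $B$ with Frobenius carries a log PD-derivation $N$, with values in $B\otimes\frac1n\Z$, such that $N\varphi=p\varphi N$. Put $B[z]=B\oplus(B\otimes\frac1n\Z)z$, with $z^2=0$ and $\varphi(z)=pz$. Then $1$ and $1+zN$ are two maps of bases $B\to B[z]$ that agree modulo $z$. For $Y$ with a flat log smooth lift, the difference of the two pullbacks is the Gauss-Manin operator
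$$N:\rg_{\crr}(Y/B)\to\rg_{\crr}(Y/B)\otimes\tfrac1n\Z .$$
By (C), it satisfies the Leibniz rule and $N\varphi=p\varphi N$, functorially in $(Y,B,N)$. The monodromy operator on $M_\Q$ is the one attached to the log derivation of $W^0_n$ that is zero on $W$ and sends $\log\pi$ to $\frac1n$. It does not depend on $n$.

We view $M\wot\B^+_{\st}$ as an ind-object of $\scc$ and set $V=[M\wot\B^+_{\st}]^{N=0}$.

\begin{lemma}\label{nilp}
\begin{enumerate}
\item $N^{d+1}$ is homotopic to $0$ on $M_\Q$.
\item For nonzero $g\in\so_C^\flat$ with $v(g)>0$, the map $V\to M\wot\B^+_{\crr}$ given by $\log[g]\mapsto0$ is an isomorphism. In particular, $V$ is a nondegenerate object of $\scc$.
\item The natural map $V\otimes_{\B^+_{\crr}}\B^+_{\st}\to M\wot\B^+_{\st}$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider $x=p^d(nN)^{d+1}$ in the derived $p$-complete group of $W$-linear endomorphisms of $M$ up to homotopy. From $N\Phi=p\Phi N$ and \eqref{isogeny} we get
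$$x=(nN)^{d+1}\,\Phi\,(p^d\Psi)=p\,\Phi\,x\,(p^d\Psi).$$
The operator $y\mapsto y-p\,\Phi\,y\,(p^d\Psi)$ is bijective on this group, so $x=0$.

(2) Put $V_0=M\wot\B^+_{\crr}$ and $u=\log[g]/v(g)$. Then $M\wot\B^+_{\st}=V_0[u]$ and $N=N_M-\frac d{du}$. We must show that $N:uV_0[u]\to V_0[u]$ is an isomorphism. Its composition with the integration isomorphism $\int:V_0[u]\to uV_0[u]$ is $N_M\int-1$, and $N_M\int$ is nilpotent by (1).

(3) Identify $V$ with $V_0$ by (2), and let $f_j$ be the coefficient of $u^j$ in $V\to V_0[u]$. Up to homotopy, $f_0=1$ and $(j+1)f_{j+1}=N_Mf_j$. So the map in (3) is $\exp(uN_M)$, which is invertible.
\end{proof}

\subsection{Crystalline cohomology and Hyodo-Kato cohomology}
\begin{theorem}\label{hk}
There is an isomorphism $V\simeq D_\Q$ in $\scc$, natural in $\sx$ and compatible with the action of $\sg_K$. It extends to a natural $\B^+_{\st}$-linear isomorphism
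$$\epsilon_{\st}:M\wot\B^+_{\st}\xrightarrow{\sim}D_\Q\otimes_{\B^+_{\crr}}\B^+_{\st}$$
that commutes with $\varphi$ and $N$.
\end{theorem}
\begin{proof}
The second assertion follows from the first and Lemma~\ref{nilp}(3).

(i) \emph{The index category.} Write $\sx_\delta=\sx\otimes\so_C/p^\delta$. A \emph{retraction} $\sigma$ for $\sx$ consists of an integer $n$ as in Section~\ref{monodromy}, a rational $0<\delta\leq\frac1n$, and a cartesian square of log schemes
$$\xymatrix@R=5mm{\sx_\delta\ar[r]\ar[d]&Z_n\ar[d]\\ \Spec\so_C/p^\delta\ar[r]&k^0_n}$$
that restricts to the tautological square on special fibers. Retractions exist, by \eqref{constant} and the chart $P_n\subset P$.

Let $\Sigma$ be the category of pairs $(\sx,\sigma)$. A map $(\sx',\sigma')\to(\sx,\sigma)$, for $n\mid n'$ and $\delta'\leq\delta$, is a map $\sx'\to\sx$ that induces a map between the two squares. The $k$-algebra $R_k$ and the monoid $P_n$ are finitely generated. So any $f:\sx'\to\sx$ induces a map $Z'_{n'}\to Z_n$ for $n'$ divisible enough, and two maps $\sx'_{\delta'}\to Z_n$ that agree on the special fiber agree after decreasing $\delta'$. The same holds for the bases. Hence the retractions for a fixed $\sx$ form a cofiltered system, and sending $\sx$ to this system defines a functor from small formal schemes to ${\rm Pro}(\Sigma)$. The functors $V$ and $D_\Q$ take the transition maps to isomorphisms. It is thus enough to identify them as functors on $\Sigma$.

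(ii) \emph{Comparison over $\A_\delta$.} Put $D_\delta=\rg_{\crr}(\sx_\delta/\A_\delta)=D\wot_{\A_{\crr}}\A_\delta$. Let $\widehat\A_\sigma$ be the completed log PD-envelope of $\Spec\so_C/p^\delta$ in $\Spf\A_\delta\times_WW^0_n$. To describe it, choose $g\in\so_C^\flat$ such that $\sigma$ sends $\pi$ to the class of $g^\sharp$. As $v(g)=\frac1n\geq\delta$, the function $[g]$ vanishes in $\A_\delta$. Therefore
$$\widehat\A_\sigma=\A_\delta\langle U-1\rangle^\wedge_p,\qquad U=\pi/[g],$$
a completed PD-polynomial ring, with $\varphi(U)=U^p$ and $N=\frac1nU\frac d{dU}$. The map $\A_{\crr}\to\A_\delta$ extends to
$$\B^+_{\st}\to\widehat\A_\sigma[\tfrac1p],\qquad\log[g]\mapsto-\log U .$$
This extension commutes with $\varphi$ and $N$. It does not depend on $\pi$ or $g$, and it is functorial in $\sigma$: multiplying $g$ by a unit $h$ adds $\log[h]$ to both sides, and raising $\pi$ and $g$ to a power multiplies both sides by the exponent.

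By base change, $\rg_{\crr}(\sx_\delta/\widehat\A_\sigma)=D_\delta\wot_{\A_\delta}\widehat\A_\sigma$, with $N$ acting on the second factor. The sequence $0\to\A_\delta\to\widehat\A_\sigma\xrightarrow{nN}\widehat\A_\sigma\to0$ is split exact. Pullback along $\sx_\delta\to Z_n$ therefore gives a map of functors on $\Sigma$
$$\beta:V=[M\wot\B^+_{\st}]^{N=0}\to[\rg_{\crr}(\sx_\delta/\widehat\A_\sigma)_\Q]^{N=0}\xleftarrow{\sim}D_{\delta,\Q}.$$
The last arrow has a left inverse induced by $U\mapsto1$, a specialization that kills $\log[g]$. So Lemma~\ref{nilp}(2) identifies $\beta$ with the rationalization of
\begin{equation}\label{reduction}
M\wot_W\A_{\crr}\to M\wot_W\A_\delta\xrightarrow{\sim}D_\delta .
\end{equation}
The second map is base change along $W^0_n\to\A_\delta$, $\pi\mapsto[g]$. It is an isomorphism because the square in (i) is cartesian.

(iii) \emph{Lifting.} We now have maps $V\to D_{\delta,\Q}\leftarrow D_\Q$ of functors $\Sigma^{\rm op}\to\scc$. Let $G$ be the fiber of either one. Every value of $G$ has the form considered in Lemma~\ref{rigid}. For any functor $E:\Sigma^{\rm op}\to\scc$, the complex of natural transformations from $E$ to $G$ is a limit, over the arrows $y\to x$ of $\Sigma$, of the complexes $\RHom_\scc(E(x),G(y))$. It vanishes if $E$ has nondegenerate values. For such $E$ we obtain
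$$\RHom(E,V)\xrightarrow{\sim}\RHom(E,D_{\delta,\Q})\xleftarrow{\sim}\RHom(E,D_\Q).$$
Both $V$ and $D_\Q$ have nondegenerate values. By the Yoneda lemma, the space of maps $V\to D_\Q$ lifting $\beta$ is contractible, and such a map is an isomorphism.

The category $\Sigma$ and the map $\beta$ involve no choices, so they are compatible with transport of structure by $\sg_K$. By contractibility, so is the lift.
\end{proof}

\subsection{The Hyodo-Kato morphism}
By \eqref{derham}, the maps $D_\Q\wot_{\B^+_{\crr}}(\B^+_{\crr}/F^j)\to D_\Q/F^j$ form an isomorphism of pro-objects. Moreover $D_\Q\wot_{\B^+_{\crr}}C=\rg_{\dr}(\sx_C)$. Extend scalars in $\epsilon_{\st}$ along $\iota:\B^+_{\st}\to\B^+_{\dr}/F^j$. Taking the limit over $j$, or taking $j=1$, we get natural compatible strict quasi-isomorphisms
\begin{equation}\label{iotahk}
\iota_{\hk}:M\wot\B^+_{\dr}\xrightarrow{\sim}\Rlim_jD_\Q/F^j,\qquad\iota_{\hk}:M\wot C\xrightarrow{\sim}\rg_{\dr}(\sx_C).
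\end{equation}
We also write $\iota_{\hk}$ for the composition of the first map with $1\otimes\iota$ on $M\wot\B^+_{\st}$.

\begin{corollary}\label{triangle}
There is a natural strict quasi-isomorphism
$$[F^rD\xrightarrow{\varphi-p^r}D]_\Q\simeq\big[[M\wot\B^+_{\st}]^{N=0,\varphi=p^r}\xrightarrow{\iota_{\hk}}D_\Q/F^r\big].$$
\end{corollary}
\begin{proof}
The left side is $[[D_\Q]^{\varphi=p^r}\to D_\Q/F^r]$. By construction, the restriction of $\iota_{\hk}$ to $V$ is the isomorphism $V\simeq D_\Q$ followed by the projection.
\end{proof}

\begin{remark}
Our map is the usual one. Suppose that $\sx$ comes from a semistable formal scheme over a finite extension of $K$, with uniformizer $g^\sharp$. The classical map $M\wot\B^+_{\crr}\to D_\Q$ is obtained from the Frobenius-equivariant section of Hyodo and Kato over a divided power disc with coordinate $T$, by base change along $T\mapsto[g]$. For $\delta\leq v(g)$, the composition of this base change with $\A_{\crr}\to\A_\delta$ factors through $T=0$. So the classical map lifts \eqref{reduction}. By Lemma~\ref{rigid}, it is homotopic to the specialization of $\epsilon_{\st}$ at $\log[g]=0$. The map $\epsilon^{\hk}_{\st}$ of \cite[Sec.\,2.3]{CN3} has the same specialization, and by Lemma~\ref{nilp} an $N$-equivariant $\B^+_{\st}$-linear map is determined by it.
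\end{remark}

\section{The local period morphism}\label{persec}
In this section $\sx$ is small, $X=\sx_C$ and $r\geq0$. We define $\alpha_r$ for $\sx$ and prove the following rational form of Tsuji's theorem.

\begin{theorem}\label{local}
The cone of $\alpha_r:[F^rD\xrightarrow{\varphi-p^r}D]_\Q\to\rg_{\proeet}(X,\Z_p(r))_\Q$ lies in degrees $>r$.
\end{theorem}

\subsection{Construction of the period morphism}
The construction is that of Fontaine-Messing \cite{FM}, followed by restriction to the annulus.

\begin{lemma}\label{fes}
The sequence of v-sheaves $0\to\Q_pt^r\to\xi^r\bB_I\xrightarrow{\varphi-p^r}\bB_J\to0$ is exact.
\end{lemma}
\begin{proof}
By (B2) and $\varphi(t)=pt$, the subcomplex $t^r\bB_I\to t^r\bB_J$ is a resolution of $\Q_pt^r$. By \eqref{crt}, the quotient complex is $\varphi:\bB_{J'}/t^r\to\bB_J/t^r$, which is acyclic.
\end{proof}

Let $S=\Spa(\Lambda,\Lambda^+)$ be an affinoid perfectoid space over $X$. The monoid $\Lambda^{\flat+}\cap\Lambda^{\flat\times}$ defines log structures on $\Lambda^+$ and $\bA_{\crr}(S)$, through $g\mapsto g^\sharp$ and $g\mapsto[g]$. For these, $\bA_{\crr}(S)\to\Lambda^+$ is an exact PD-thickening. By the approximation lemma \cite[Cor.\,6.7]{Sch}, every $f\in\Lambda^\times$ satisfies $|f|=|g^\sharp|$ on $S$ for some $g\in\Lambda^{\flat\times}$. Hence the log structure on $\Lambda^+$ is also the one associated to $\Lambda^+\cap\Lambda^\times$, and the chart $R\cap R[\frac1p]^\times$ makes $\Spf\Lambda^+\to\sx$ a map of log formal schemes. By (C) we get filtered, Frobenius-equivariant maps
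\begin{equation}\label{eval}
D\to\rg_{\crr}(\Spf\Lambda^+/\bA_{\crr}(S))=\bA_{\crr}(S)\to\bB_I(S),
\end{equation}
natural in $S$ and $\sx$. The last map exists because $\xi/p$ is power-bounded, and it lands in the subring $\bB^\circ_I(S)$ of power-bounded elements. Put $F^r\bB_I^\circ=\bB_I^\circ\cap\xi^r\bB_I$ and identify $\Z_p(r)$ with $\Z_pt^r$. Letting $S$ vary, we obtain
$$[F^rD\xrightarrow{\varphi-p^r}D]\to\rg_{\rm v}\big(X,[F^r\bB^\circ_I\xrightarrow{\varphi-p^r}\bB^\circ_J]\big)\leftarrow\rg_{\rm v}(X,\Z_p(r)).$$
The last term equals $\rg_{\proeet}(X,\Z_p(r))$ \cite[Sec.\,14, 15]{Dia}. All three complexes are derived $p$-complete, since the sheaves have $p$-complete sections on affinoid perfectoids and countable products of v-sheaves are exact. As $X$ is quasi-compact and separated, Lemma~\ref{fes} shows that the second arrow is a quasi-isomorphism after inverting $p$. Applying $(-)_\Q$ and inverting this arrow defines $\alpha_r$. It is natural in $\sx$ and compatible with $\sg_K$.

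\subsection{The period morphism in coordinates}
Let $X_\infty\to X$ be the affinoid perfectoid $\Z_p^d$-cover obtained by extracting $p$-power roots of the $T_i$. The ring $\bA_{\rm inf}(X_\infty)$ is the $(p,\varpi)$-adic completion of $\bigcup_n\varphi^{-n}(\wR)$, with $T_i=[T_i^\flat]$, and the standard generators of $\Z_p^d$ act by the $\gamma_j$ \cite[Sec.\,3.2, 3.14]{CK}. For $L\in\{I,J,J'\}$, the ring $\bB_L(X_\infty)$ is its completed base change to $\B_L$. By (B1) and the Cartan-Leray spectral sequence, pullback to $X_\infty$ and restriction to $\Z^d\subset\Z_p^d$ give
$$\rg_{\rm v}(X,\xi^r\bB_L)\simeq\xi^r\sk_L,\qquad\sk_L:=\Kos(\bB_L(X_\infty);\gamma-1)$$
(see \cite[Lemma\,7.3]{BMS}). Thus $\alpha_r$ is induced by the filtered, Frobenius-equivariant map $D\to\sk_I$ that comes from \eqref{eval} for $S=X_\infty$.

On $\wR_{\crr}$ we have $\gamma_j=\exp(t\partial_j)$. Indeed, both sides are ring endomorphisms that agree on the $e_m$ and are the identity modulo $F^1$, so they agree by \'etaleness. Hence
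$$\gamma_j-1=\lambda_j\partial_j,\qquad\lambda_j=\sum_{n\geq1}\frac{t^n}{n!}\partial_j^{n-1}.$$
Let $\lambda:\Kos(-;\partial)\to\Kos(-;\gamma-1)$ be the chain map equal to $\lambda_{j_1}\cdots\lambda_{j_i}$ on the component with index $j_1<\dots<j_i$. The operator $\lambda_j$ raises the filtration by one, and $\varphi\lambda_j=p\lambda_j\varphi$. So $\lambda$ is filtered and Frobenius-equivariant, where the target carries the termwise filtration and Frobenius.

\begin{lemma}\label{lazard}
Up to an automorphism of $D$ that respects the filtration and Frobenius, the map $D\to\sk_I$ is the composition
$$D\simeq\Omega_{\crr}\xrightarrow{\lambda}\Kos(\wR_{\crr};\gamma-1)\to\sk_I.$$
\end{lemma}
\begin{proof}
The map $\wR_{\crr}\to\bA_{\crr}(X_\infty)$ is a map of log PD-thickenings over $\sx$, equivariant for $\Z^d$ and $\varphi$. So it suffices to compute the $\Z^d$-equivariant map $D\to\rg_{\crr}(\sx/\wR_{\crr})=\wR_{\crr}$. Let
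$$\E=\wR_{\crr}\langle U_1-1,\dots,U_d-1\rangle^\wedge_p,\qquad U_j=\frac{1\otimes T_j}{T_j\otimes1},$$
be the log PD-envelope of $\sx$ in $\Spf(\wR_{\crr}\wot_{\A_{\crr}}\wR_{\crr})$. Let $\partial'$ and $\gamma$ act through the first factor, and $\partial''$ through the second. By (C), the map to be computed is the bottom row of the diagram
$$\xymatrix@R=6mm{
\Omega_{\crr}\ar[r]^-{i_2}\ar@{=}[d]&\Kos(\E;\partial',\partial'')\ar[d]^{\lambda}&\Omega_{\crr}\ar[l]_-{i_1}\ar[d]^{\lambda}\\
\Omega_{\crr}\ar[r]^-{i_2}&\Kos(\E;\gamma-1,\partial'')&\Kos(\wR_{\crr};\gamma-1),\ar[l]_-{i_1}^-{\sim}}$$
where $i_1,i_2$ come from the two factors. The formula $\gamma_j=\exp(t\partial'_j)$ holds on $\E$, as one checks on the $U_i$. So the middle map $\lambda$, formed with $\partial'$, is defined, and the diagram commutes. All maps respect filtrations and Frobenius. Both top arrows are filtered quasi-isomorphisms by the PD Poincar\'e lemma, and they provide the automorphism.
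\end{proof}

The same series define $\lambda:\Omega_L\to\sk_L$ for $L\in\{I,J,J'\}$. By Lemma~\ref{lazard}, $\alpha_r$ is isomorphic to the composition
\begin{equation}\label{twomaps}
[F^r\Omega_{\crr}\xrightarrow{\Phi-p^r}\Omega_{\crr}]_\Q\longrightarrow[F^r\Omega_I\xrightarrow{\Phi-p^r}\Omega_J]\xrightarrow{\ \lambda\ }[\xi^r\sk_I\xrightarrow{\varphi-p^r}\sk_J].
\end{equation}
Theorem~\ref{local} therefore follows from Propositions~\ref{annulus} and~\ref{zeros} below.

\subsection{Passage to the annulus}
Let $\B^{b,+}=\Ainf[\frac1p]$, and let $\B^+$ be its completion for $w_1$. For $z\in\B^{b,+}$ the function $s\mapsto w_s(z)$ is nondecreasing. So $\B^+$ is the closure of $\B^{b,+}$ both in $\B_I$ and in $\B_J$. Define the spaces of \emph{polar parts}
$$\Pi_I=\B_I/\B^+,\qquad\Pi_J=\B_J/\B^+,$$
with their quotient norms.

\begin{lemma}\label{polar}
The map $\varphi:\Pi_I\to\Pi_J$ is a bijective isometry. The restriction $\res:\Pi_I\to\Pi_J$ satisfies $\|\res(x)\|<\|x\|$ for every $x\neq0$.
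\end{lemma}
\begin{proof}
Both spaces are completions of $\B^b/\B^{b,+}$. Discarding terms of the Teichm\"uller expansion, we can represent a nonzero class by an element $x=\sum[x_n]p^n$ all of whose nonzero coefficients have $v(x_n)<0$. Then $s\mapsto w_s(x)$ is strictly decreasing.

For every $s$, this representative has the largest valuation $w_s$ in its class. Indeed, suppose that $w_s(x-z)>w_s(x)$ with $z\in\B^{b,+}$. By continuity, $w_{s'}(z)=w_{s'}(x)$ for all $s'$ near $s$. This is impossible, as the left side is nondecreasing in $s'$ and the right side is strictly decreasing.

So the class of $x$ has valuation $w_p(x)$ in $\Pi_I$, and valuation $w_1(x)>w_p(x)$ in $\Pi_J$. The element $\varphi(x)$ is a representative of the same kind, and $w_1(\varphi(x))=w_p(x)$. Since $\varphi$ is bijective on $\B^b/\B^{b,+}$, the first claim follows. The second passes to the completion by the ultrametric inequality.
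\end{proof}

\begin{proposition}\label{annulus}
The cone of the first map in \eqref{twomaps} lies in degrees $>r$.
\end{proposition}
\begin{proof}
Since $\B^+_{\crr}/F^j=\B_I/\xi^j$, we have $\Omega_{\crr,\Q}/F^r=\Omega_I/F^r$. We may thus remove $F^r$ from both sides without changing the cone.

The unit ball of $\B^{b,+}$ for $w_1$ is $\Ainf[\varpi/p]$, and $\varphi(\varpi/p)=\varpi^p/p\in\A_{\crr}$. So $\varphi$ defines a map $\B^+\to\B^+_{\crr}$, whose compositions with $\B^+_{\crr}\to\B^+$ in either order are the Frobenius. It follows that $\Phi$ is nilpotent on the cohomology of the cone of $\Omega_{\crr,\Q}\to\Omega_{\B^+}$, and that $\Phi-p^r$ is invertible there. We may thus replace $\B^+_{\crr}$ by $\B^+$.

The cone is now $[\Omega_{\Pi_I}\xrightarrow{\Phi-p^r\res}\Omega_{\Pi_J}]$. Give $\wR_{\Pi_I}$ and $\wR_{\Pi_J}$ the supremum norms attached to a basis of $\wR$. By Lemma~\ref{polar}, $\psi\otimes\varphi^{-1}$ defines a map $\psi:\wR_{\Pi_J}\to\wR_{\Pi_I}$ of norm $\leq1$. The supremum of a family tending to $0$ is attained, so the same lemma gives
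$$\|\psi(\res(x))\|<\|x\|\qquad\text{for all nonzero }x\in\wR_{\Pi_I}.$$
By \eqref{isogeny}, $\Psi:\Omega_{\Pi_J}\to\Omega_{\Pi_I}$ is a homotopy equivalence. Composing with it, we identify the cone with the fiber of the endomorphism of $\Omega_{\Pi_I}$ given in degree $i$ by
$$1-p^{r-i}\,\psi\circ\res .$$
For $i<r$ this map is bijective, by the geometric series. For $i=r$ it is injective, by the strict inequality. Hence its fiber has no cohomology in degrees $\leq r$.
\end{proof}

\subsection{Localization at the zeros of $t$}
\begin{proposition}\label{zeros}
The cone of the second map in \eqref{twomaps} lies in degrees $>r$.
\end{proposition}
\begin{proof}
For $L\in\{I,J,J'\}$, let $E^r_L$ be the cone of $\lambda:F^r\Omega_L\to\xi^r\sk_L$. The complex to be studied is $[E^r_I\xrightarrow{\varphi-p^r}E^0_J]$.

(i) \emph{Computation of $E^r_L$.} By Lemma~\ref{toric}(1),
$$\bA_{\rm inf}(X_\infty)=\wR\oplus\wR^{\perp},\qquad\wR^{\perp}=\widehat{\bigoplus}_{n\geq1,\ \chi\neq0}\ \varphi^{-n}(\wR^\chi).$$
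If $\chi_j\neq0$, Lemma~\ref{toric}(2) shows that $\gamma_j-1$ acts on $\varphi^{-n}(\wR^\chi)$ as $\varphi^{-n}(\mu)$ times an automorphism. Since $\varphi^{-n}(\mu)$ divides $\mu'$, multiplication by $\mu'$ on $\Kos(\wR^\perp;\gamma-1)$ is $\Ainf$-linearly homotopic to zero. This remains true after completed base change to $\B_L$.

On $\wR_L$, the operator $\lambda_j/t=1+\sum_{n\geq2}t^{n-1}\partial_j^{n-1}/n!$ is invertible, by \eqref{tmu} and $v(n!)\leq n-1$. So $\lambda:F^r\Omega_L\to\xi^r\Kos(\wR_L;\gamma-1)$ is injective, and its cokernel in degree $i$ is a sum of copies of
$$\xi^r\wR_L\big/t^i\xi^{\max(r-i,0)}\wR_L .$$
Recall that $\mu'$ divides $t$, and that $\mu'$ and $t/\xi$ are units of $\B_J$. We conclude that the cohomology of $E^r_L$ is killed by a power of $t$, and that $E^r_J$ lies in degrees $>r$.

(ii) \emph{The two zeros.} By \eqref{crt} for $S=\Spa C$ and $S=X_\infty$, multiplication by $t$ is a quasi-isomorphism on the cone of the restriction map
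$$E^r_I\to E^r_J\oplus E^r_{J'}.$$
By (i), the cohomology of this cone is killed by a power of $t$. So the restriction map is a quasi-isomorphism.

As $\xi$ is a unit of $\B_{J'}$, we have $E^r_{J'}=E^0_{J'}$. The map $\varphi:E^0_{J'}\to E^0_J$ is a quasi-isomorphism, because $\varphi:\sk_{J'}\to\sk_J$ is bijective and $\Phi:\Omega_{J'}\to\Omega_J$ is a homotopy equivalence. Therefore
$$[E^r_I\xrightarrow{\varphi-p^r}E^0_J]\simeq[E^r_J\oplus E^0_{J'}\xrightarrow{(-p^r,\,\varphi)}E^0_J]\simeq E^r_J ,$$
and this lies in degrees $>r$ by (i).
\end{proof}

\section{Globalization}\label{globsec}
The maps constructed so far are maps of presheaves on $\sm$, so they can be sheafified. To control the truncation, we check that sheafification does not change the values on models.

\subsection{Local-global compatibility}
The following argument is modeled on \cite[Prop.\,4.23]{CN2}.

\begin{lemma}\label{descent}
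The presheaves $\rg_{\proeet}(\sx_C,\Z_p(r))_\Q$, $D_\Q/F^r$ and $D_\Q$ are hypersheaves on $\sm$.
\end{lemma}
\begin{proof}
They take finite disjoint unions to products. Let $\su_\bullet\to\sx$ be an augmented simplicial object of $\sm$ whose generic fiber is an \'etale hypercovering. All our complexes are uniformly bounded below. So totalization over $\su_\bullet$ commutes with $(-)_\Q$ and with completed tensor products by Banach spaces over $\breve F$, and the cones that occur are complexes of Banach spaces.

Descent for the first presheaf is \'etale descent for \'etale cohomology. The complexes $\rg_{\dr}(\sx_C)$ and $\rg_{\dr}(\sx_C)/F^r$ satisfy descent because vector bundles on affinoids have no higher \'etale cohomology. By \eqref{derham} there is a natural distinguished triangle
$$D_\Q/F^{r-1}\xrightarrow{\ \xi\ }D_\Q/F^r\to\rg_{\dr}(\sx_C)/F^r ,$$
so $D_\Q/F^r$ satisfies descent by induction on $r$.

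Let $G$ be the cone of $M(\sx)_\Q\to\lim M(\su_\bullet)_\Q$. By \eqref{iotahk}, $G\wot_{\breve F}C$ is acyclic. Since $\breve F$ is discretely valued, it is a direct summand of the Banach space $C$. So $G$ is strictly acyclic, and then so is $G\wot_{\breve F}\B^+_{\crr}$. Finally $D_\Q\simeq M\wot\B^+_{\crr}$, naturally in $\sx$, by Theorem~\ref{hk} and Lemma~\ref{nilp}(2) with $g=p^\flat$.
\end{proof}

\subsection{End of the proof of Theorems~\ref{basic} and~\ref{main}}
Sheafification commutes with fibers. Applied to \eqref{iotahk} and to Corollary~\ref{triangle}, it gives parts (2) and (3) of Theorem~\ref{main}.

By Lemma~\ref{descent}, the source and target of the local period morphism $\alpha_r$ are already hypersheaves on $\sm$, and hence so is its cone. The value of this cone on $X$ is a limit of its values on small models. These lie in degrees $>r$ by Theorem~\ref{local}. For any $t$-structure, the objects in degrees $>r$ are stable under limits. This proves part (1), and in particular $\tau_{\leq r}\alpha_r$ is a strict quasi-isomorphism. All the local maps are compatible with $\sg_K$, hence so are the global ones. Together, (1) and (3) give Theorem~\ref{basic}.\qed

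\end{document}
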